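\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sv}{\mathsf{v}}

\begin{document}

\title[Longest increasing path around an obstacle]{Longest increasing path around an obstacle and the time to board an airplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An airplane with $M$ rows is boarded by $kM$ passengers whose rows are independent and uniform. Bachmat, Berend, Sapir, Skiena and Stolyarov found the leading term of the boarding time, which changes form at $k=\ln 2$. We determine the fluctuations for every $k>0$. For $k\le\ln 2$ they are of order $M^{1/6}$ and have a Tracy--Widom limit. For $k>\ln2$ the expectation falls short of the leading term by order $M^{1/4}$, the variance is of order $M^{3/8}$, and the limit is Gaussian. The proof combines an exact representation of the boarding process by records of a Poisson process with a limit theorem for the longest increasing path in a planar domain whose maximizing curve runs along a curved part of the boundary. In that theorem the correction to the mean and the variance are given by explicit integrals of the curvature, multiplied by universal constants.
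\end{abstract}

\maketitle

\section{Introduction}

Place a Poisson process of unit intensity in a dilated planar domain $nD$, and let $L_n$ be the largest number of its points on a path that is non-decreasing in both coordinates. When $D$ is a square, this is the Poisson form of Ulam's problem, and Baik, Deift and Johansson \cite{BDJ} proved that $L_n$ has Tracy--Widom fluctuations of order $n^{1/3}$. For other domains the leading term comes from a variational principle that goes back to Deuschel and Zeitouni \cite{DZ}: one maximizes $2n\int\sqrt{dx\,dy}$ over increasing curves in $D$. The maximizer behaves like a taut string. When it runs along the hypotenuse of a right triangle, Baik and Rains \cite{BR} again found fluctuations of order $n^{1/3}$ and a random matrix limit. This paper concerns the case in which the boundary bends the string.

The best known instance is airplane boarding. The rows of a cabin are numbered $1,\dots,M$ from the door, and $N$ passengers wait in a queue. Passenger $i$ is assigned row $r_i$, where $r_1,\dots,r_N$ are independent and uniform. A standing passenger fills the aisle beside one row, and positions $0,-1,\dots$ lie outside the cabin. Boarding proceeds in rounds. In each round the standing passengers advance in queue order. The first goes to his or her row, and each later passenger $i$ goes to position $\min(r_i,p-1)$, where $p$ is the position just taken by the standing passenger ahead. Those who have reached their rows sit down at the end of the round. We fix a congestion parameter $k>0$, take $N=\lfloor kM\rfloor$, and write $\cT_M$ for the number of rounds needed to seat everybody.

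Bachmat, Berend, Sapir, Skiena and Stolyarov \cite{B5a,B5b} showed that boarding processes of this kind are governed, to leading order, by a Lorentzian metric; see also \cite{Bach07,Bach14}. In our notation their formula is
\begin{equation}\label{eq:lln}
\cT_M\sim\begin{cases}2\sqrt{(e^k-1)M},&k\le\ln2,\\ 2(k+1-\ln2)\sqrt M,&k>\ln2.\end{cases}
\end{equation}
For $k>\ln 2$ the maximizing curve follows the boundary that represents the door. Simulations approach \eqref{eq:lln} slowly, and \cite{B5a} relates the discrepancy to random matrix theory. If passengers take up no room in the aisle, the model reduces to Ulam's problem. For this reason boarding is one of the examples of random matrix universality in Deift's ICM lecture \cite{Deift}. To our knowledge, neither the order of the fluctuations nor the limit law was known for $k>\ln 2$. We show that the fluctuations in this regime are not of random matrix type.

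\begin{theorem}\label{thm:board}
There are universal constants $\sm,\sv\in(0,\infty)$ such that the following holds as $M\to\infty$. If $k>\ln2$, then
\begin{align*}
\E\cT_M&=2(k+1-\ln2)M^{1/2}-(\sm+o(1))(k-\ln2)M^{1/4},\\
\var\cT_M&=(\sv+o(1))(k-\ln2)M^{3/8},
\end{align*}
and
\[
\frac{\cT_M-\E\cT_M}{\sqrt{\var\cT_M}}\Rightarrow N(0,1).
\]
If $0<k\le\ln2$ and $\tau=\sqrt{(e^k-1)M}$, then $(\cT_M-2\tau)/\tau^{1/3}$ converges in distribution to the GUE Tracy--Widom law.
\end{theorem}

The Gaussian part is deduced from a result for general domains, Theorem~\ref{thm:wall} below.

The proof builds on an idea of Dey, Joseph and Peled \cite{DJP}, who studied paths confined to a straight strip of width $w$. They cut the strip into blocks of length about $w^{3/2}$. Each block costs the path an amount of order $w^{1/2}$ and fluctuates on the same scale, and the blocks can be glued with errors of that order. To bound the variance from below, they force a block to contain an unusually long path, which the competing paths then join.

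In our problem no strip is imposed, but the curvature of the boundary selects one. Travelling at distance $w$ from a wall of curvature $1/n$ costs about $w/n$ per unit length, while staying within distance $w$ costs about $1/w$. The two costs balance at $w=n^{1/2}$. This suggests $n^{1/4}$ blocks of length $n^{3/4}$, each contributing $n^{1/4}$ to the deficit and $n^{1/2}$ to the variance. The main task is to control the gluing error for a path that may leave the wall. We do this in Proposition~\ref{prop:pin}, with no logarithmic loss.

Several other works are close to ours. Block decompositions were used earlier by Chatterjee and Dey \cite{CD} for first passage percolation in thin cylinders. Basu and Ganguly \cite{BG} found the exact order of the variance of last passage times in straight strips. We do not claim the balance above as a new heuristic. It underlies the wetting exponent of Lipowsky and Fisher \cite{LF} and the facet exponents proved by Basu, Ganguly and Hammond \cite{BGH}, and the effect of the boundary on the error in \eqref{eq:lln} is discussed by Bachmat \cite{Bach07,Bach14}.

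Frette and Hemmer \cite{FH} studied the boarding rule above with exactly one passenger per row. For that version, Brics, Kaupu\v zs and Mahnke \cite{BKM} fitted simulations with a relative correction $M^{-1/3}$ and a variance $M^{1/3}$. With independent rows and $k=1$, Theorem~\ref{thm:board} gives $M^{-1/4}$ and $M^{3/8}$. Our proof does not cover rows assigned without repetition.

\subsection{Notation and Main Results}

Let $\phi:[x_0,x_1]\to\mathbb R$ be a concave $C^1$ function with $\phi'>0$, and let $x_0\le a<b\le x_1$. Assume that $\phi$ is affine on $[x_0,a]$ and on $[b,x_1]$, and that it is $C^2$ with $\phi''<0$ on $[a,b]$. Let $\psi\le\phi$ be a non-decreasing function that equals $\phi$ on $[a,b]$, and put
\[
D=\{(x,y)\in[x_0,x_1]\times[\phi(x_0),\phi(x_1)]:\ y\ge\psi(x)\}.
\]
The graph of $\phi$ is the taut string, and its part over $[a,b]$ is the \emph{wall}. The Lorentzian arc length and curvature are
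\[
ds=\sqrt{\phi'}\,dx,\qquad\kappa=\frac{|\phi''|}{2(\phi')^{3/2}},
\]
and we set $J=\int_{x_0}^{x_1}ds$ and $I_\alpha=\int_a^b\kappa^\alpha\,ds$.

\begin{theorem}\label{thm:wall}
There are constants $\sm,\sv\in(0,\infty)$, independent of $D$, such that as $n\to\infty$,
\[
\E L_n=2Jn-(\sm+o(1))\,I_{1/2}\,n^{1/2},\qquad \var L_n=(\sv+o(1))\,I_{1/4}\,n^{3/4},
\]
and $(L_n-\E L_n)/\sqrt{\var L_n}\Rightarrow N(0,1)$.
\end{theorem}

The constants are the same in both theorems. They are expressed as limits in \eqref{eq:const}.

We mostly write points in the coordinates $(t,h)=(\frac{x+y}2,\frac{y-x}2)$, called \emph{time} and \emph{height}. Intensities always refer to $dx\,dy$. A \emph{path} is the graph of a $1$-Lipschitz function $h(t)$. Its \emph{length} is the number of Poisson points on it, excluding its starting point. We write $p\preceq q$ if some path leads from $p$ to $q$, and $L(p,q)$ for the maximal length of such a path. If $\Delta t>0$ and $\Delta h$ are the increments from $p$ to $q$, then $\tau(p,q)=\sqrt{\Delta t^2-\Delta h^2}$ satisfies
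\begin{equation}\label{eq:tau}
\Delta t-\frac{\Delta h^2}{\Delta t}\le\tau(p,q)\le\Delta t-\frac{\Delta h^2}{2\Delta t}.
\end{equation}
The \emph{boosts} $(x,y)\mapsto(e^\theta x,e^{-\theta}y)$ preserve area, the order $\preceq$, and $\tau$.

The symbol $O_*(A)$ denotes a random variable whose $L^r$ norm is at most $C_rA$ for every $r\ge1$. Constants $c,C,C_r$ are positive and may depend on $D$ and $k$, but not on $n$ or on the position of a block. We shall often use the following union bound. If $\xi_i=O_*(1)$ uniformly in $i$, and $c_i>0$ satisfy $\sum_ic_i^{-r}<\infty$ for some $r>0$, then
\begin{equation}\label{eq:union}
\sup_i\,(\xi_i-c_i)_+=O_*(1).
\end{equation}
It follows from $\E(\xi_i-c_i)_+^p\le c_i^{-r}\,\E|\xi_i|^{p+r}$.

Section~\ref{sec:prelim} recalls known results, derives uniform estimates from them, and straightens the wall. Section~\ref{sec:blocks} treats a single block, and Section~\ref{sec:pin} bounds the gluing error. Section~\ref{sec:lower} gives lower bounds for the deficit and the variance. Section~\ref{sec:limit} establishes a limit law for a bounded number of blocks. The two theorems are proved in Sections~\ref{sec:wall} and~\ref{sec:board}, and Section~\ref{sec:open} lists some open problems.

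\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}

\begin{lemma}\label{lem:known}
The following hold for a Poisson process of unit intensity in the plane.
\begin{enumerate}
\item[(a)] {\rm\cite{BDJ}} As $\tau=\tau(p,q)\to\infty$, the variable $(L(p,q)-2\tau)/\tau^{1/3}$ converges, with all moments, to the GUE Tracy--Widom law. This law has negative mean, and its support is unbounded above.
\item[(b)] {\rm\cite[Theorem 11.1]{BSS}, \cite{HS}} For all $\ell,A>0$, the probability that some longest path from $(0,0)$ to $(\ell,0)$ contains a Poisson point with $|h|>A\ell^{2/3}$ is at most $Ce^{-cA}$.
\item[(c)] {\rm\cite{DV}} For fixed $\delta>0$, the random function
\[
(z,z')\mapsto T^{-1/3}\bigl[L\bigl((0,zT^{2/3}),(\delta T,z'T^{2/3})\bigr)-2\delta T\bigr]
\]
converges in law as $T\to\infty$, uniformly on compact sets, to a continuous random function.
\end{enumerate}
\end{lemma}

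The limit in (c) is a rescaled Airy sheet, but we only need its existence.

\subsection{Tubes and boxes}

In this subsection the process is homogeneous, with intensity $\lambda\in[\lambda_0,1]$ for a fixed $\lambda_0>0$. By scaling, (b) remains valid, and (a) gives
\begin{equation}\label{eq:mom}
L(p,q)=2\sqrt\lambda\,\tau(p,q)+O_*\bigl(1+\tau(p,q)^{1/3}\bigr).
\end{equation}
The next three lemmas are versions of estimates in \cite{BSS}. The dyadic approach to the boundary in Lemma~\ref{lem:boxlow} also appears in \cite[Proposition 3.1]{DJP}. We include short proofs of the forms we need.

\begin{lemma}\label{lem:tube}
Fix $\eps>0$, and let $p\preceq q$ with $\Delta t=\ell\ge1$ and $|\Delta h|\le\ell/2$. There is a path from $p$ to $q$ that stays within vertical distance $\eps\ell^{2/3}$ of the segment $pq$ and has length at least $2\sqrt\lambda\,\tau(p,q)-O_*(\ell^{1/3})$.
\end{lemma}

\begin{proof}
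A boost makes the segment horizontal and changes $\ell$ and $\eps$ by bounded factors. Cut the segment into $j$ equal pieces, and call $j$ good if every piece has a longest path inside the tube. By Lemma~\ref{lem:known}(b), $j$ fails to be good with probability at most $Cje^{-cj^{2/3}}$. By \eqref{eq:mom}, the sum of the $j$ maximal lengths is $2\sqrt\lambda\,\tau(p,q)+O_*(j\ell^{1/3})$. Concatenate the paths for the least good $j$. By the Cauchy--Schwarz inequality, the deficit has $L^r$ norm at most $C_r\ell^{1/3}\sum_jj\,(je^{-cj^{2/3}})^{1/(2r)}$.
\end{proof}

\begin{lemma}\label{lem:boxlow}
Fix $A\ge1$ and let $\ell$ be large. There is a variable $\xi=O_*(\ell^{1/3})$ such that any two points $p,q\in[0,\ell]\times[0,A\ell^{2/3}]$ with $\Delta t\ge\ell/A$ are joined by a path that has heights in $[0,(A+1)\ell^{2/3}]$ and length at least $2\sqrt\lambda\,\Delta t-\xi$.
\end{lemma}

\begin{proof}
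Put $\ell_j=2^{-j}\ell$. Let $j_0$ be the least integer with $2^{j_0}\ge16A$, and $j_1$ the largest with $\ell_{j_1}\ge10^3$. For $j_0\le j\le j_1$, let $p_j$ be the point of the grid $\ell_j\mathbb Z\times\ell_j^{2/3}\mathbb Z$ in
\[
p+[3\ell_j,4\ell_j)\times[\ell_j^{2/3},2\ell_j^{2/3}).
\]
Define $q_j$ in the same way with time reversed. We travel through
\[
p,\ p_{j_1},\dots,p_{j_0},\ q_{j_0},\dots,q_{j_1},\ q.
\]
The first and last steps have bounded duration, and we take them along straight lines. For the other steps we use Lemma~\ref{lem:tube}, with $\eps=\eps(A)$ small enough to keep the tubes in the allowed range of heights.

The step from $p_{j+1}$ to $p_j$ has duration between $\ell_j$ and $3\ell_j$, and changes the height by at most $2\ell_j^{2/3}$. By \eqref{eq:tau}, its length falls short of $2\sqrt\lambda$ times its duration by at most $O_*(\ell_j^{1/3})$. As $p$ varies, there are $O(2^{5j/3})$ possible steps at level $j$. The largest deficit at this level therefore has $L^r$ norm at most $C_r2^{5j/(3r)}\ell_j^{1/3}$, which is summable in $j$ for $r\ge6$. The steps near $q$ are handled likewise, and there are $O(1)$ possible steps from $p_{j_0}$ to $q_{j_0}$.
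\end{proof}

\begin{lemma}\label{lem:boxup}
Let $\ell$ be large and $B_i=[0,\ell]\times[i\ell^{2/3},(i+1)\ell^{2/3}]$. For all $i,i'\in\mathbb Z$ there is a variable $\xi_{ii'}=O_*(\ell^{1/3})$, with constants independent of $i,i'$, such that
\[
L(p,q)\le2\sqrt\lambda\,\Delta t-\tfrac13\sqrt\lambda\,(i-i')^2\ell^{1/3}+\xi_{ii'}\qquad\text{for all }p\in B_i,\ q\in B_{i'}\text{ with }p\preceq q.
\]
\end{lemma}

\begin{proof}
Let $p^*=(-\ell,i\ell^{2/3})$ and $q^*=(2\ell,i'\ell^{2/3})$. Then $p^*\preceq p\preceq q\preceq q^*$, so
\[
L(p,q)\le L(p^*,q^*)-L(p^*,p)-L(q,q^*).
\]
Apply \eqref{eq:tau} and \eqref{eq:mom} to the first term on the right, and Lemma~\ref{lem:boxlow} to the other two.
\end{proof}

Together with \eqref{eq:union}, this shows that for $\lambda=1$,
\begin{equation}\label{eq:line}
\sup_{|h|\le\ell}L\bigl((0,0),(\ell,h)\bigr)\le2\ell+O_*(\ell^{1/3}).
\end{equation}

\subsection{Straightening the wall}\label{sec:straight}

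Let $\phi_n(x)=n\phi(x/n)$ and $s(x)=\int_{nx_0}^x\sqrt{\phi_n'}$. Put $S=nJ$, $u_0=s(na)$ and $u_1=s(nb)$. Define $\theta$ on $[0,S]$ by $\theta(s(x))=-\frac12\ln\phi_n'(x)$. This continuous function is constant on $[0,u_0]$ and on $[u_1,S]$. In between, $\theta'(s(x))=\kappa(x/n)/n$.

The map
\[
(x,y)\mapsto(X,Y)=\bigl(s(x),\,s(\phi_n^{-1}(y))\bigr)
\]
preserves the order. It sends the rectangle containing $nD$ to $[0,S]^2$, and the graph of $\phi_n$ to the diagonal. Since $dX=e^{-\theta(X)}dx$ and $dY=e^{\theta(Y)}dy$, the image of our process has intensity $e^{\theta(X)-\theta(Y)}$ on the image of $nD$.

This intensity never exceeds $1$. Above the diagonal, this holds because $\theta$ is non-decreasing. A point of the image below the diagonal has either $X,Y<u_0$ or $X,Y\ge u_1$, by the assumptions on $\psi$, and there the intensity equals $1$.

Now take time and height with respect to $(X,Y)$. For $u_0\le t\le u_1$ all points have $h\ge0$, and the intensity inside the square is $\exp(-\theta(t+h)+\theta(t-h))$. The interval $[t-h,t+h]$ meets $[u_0,u_1]$ in a set of length at least $\min(h,u_1-u_0)$. Hence there are constants $0<c_0\le C_0$ for which the intensity $\lambda(t,h)$ satisfies
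\begin{equation}\label{eq:int}
e^{-C_0h/n}\le\lambda(t,h)\le e^{-c_0h/n}.
\end{equation}
We add independent points of intensity $e^{-c_0h/n}$ in the part of $[u_0,u_1]\times[0,S]$ outside the square. Then \eqref{eq:int} holds on all of $[u_0,u_1]\times[0,S]$.

For $u_0\le u<v\le u_1$, define the \emph{pinned} and \emph{free} lengths
\[
P(u,v)=L\bigl((u,0),(v,0)\bigr),\qquad F(u,v)=\sup_{h,h'}L\bigl((u,h),(v,h')\bigr).
\]
Both depend only on the points with times in $(u,v]$, and their optimal paths may be taken to have heights in $[0,S]$. The added points do not affect $P$. In the original coordinates, $P(u,v)$ is thus the length of the longest path that joins two points of the wall and stays above it. For any partition $v_0<\dots<v_j$,
\begin{equation}\label{eq:sandwich}
\sum_iP(v_{i-1},v_i)\le P(v_0,v_j)\le F(v_0,v_j)\le\sum_iF(v_{i-1},v_i).
\end{equation}

\section{Lower and upper bounds in blocks}\label{sec:blocks}

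A \emph{block} is a region $[u,u+\ell]\times[0,S]$ with $[u,u+\ell]\subset[u_0,u_1]$ and $n^{3/4}\le\ell\le2n^{3/4}$. We put $w=\ell^{2/3}$ and note that $\ell w/n$ is of order $\ell^{1/3}$. In the proofs we translate time so that $u=0$. Throughout, $n$ is large.

\begin{lemma}\label{lem:low}
There are a constant $C_1$ and a variable $0\le\xi^-=O_*(1)$, determined by the points in the block, with the following property. For every $z\in[0,n^{1/8}]$, the block is crossed by a path from height $0$ to height $zw$, and by a path from height $zw$ to height $0$, each of length at least
\[
2\ell-(\xi^-+C_1z^2)\ell^{1/3}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first path. Let $z\in[i,i+1]$ with $i$ an integer. Below height $(i+4)w$, our process contains a homogeneous process of intensity $\lambda=e^{-C_0(i+4)w/n}\ge\frac12$, and
\[
2\sqrt\lambda\,\ell\ge2\ell-C(i+1)\ell^{1/3}.
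\]
In that process, travel from $(0,0)$ through $(\ell/3,w)$ and $(2\ell/3,(i+1)w)$ to $(\ell,zw)$. For the first third use Lemma~\ref{lem:boxlow} with $A=3$. For the middle third use Lemma~\ref{lem:tube} with $\eps=1$, together with \eqref{eq:tau}. For the last third use Lemma~\ref{lem:boxlow} with its box raised by $iw$. The path stays between heights $0$ and $(i+4)w$. Simultaneously for $z\in[i,i+1]$, its length is at least
\[
2\ell-\bigl(C(i+1)^2+O_*(1)\bigr)\ell^{1/3}.
\]
Double the constant $C$ and apply \eqref{eq:union} over $i$. Finally, let $\xi^-$ be the least non-negative number for which the conclusion holds.
\end{proof}

\begin{lemma}\label{lem:up}
There are a constant $c_1>0$ and a variable $0\le\xi^+=O_*(1)$, determined by the points in the block, such that every path that crosses the block and has maximal height $zw$ has length at most
\[
2\ell+(\xi^+-c_1z)\ell^{1/3}.
\]
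\end{lemma}

\begin{proof}
Let $B_i$ and $B_{i'}$ be the boxes of Lemma~\ref{lem:boxup} containing a lowest and a highest point of the path, with $i\le i'$. Above height $iw$, our process is contained in a homogeneous process of intensity $\lambda=e^{-c_0iw/n}$. Since $iw\le nJ$, this intensity is bounded below, and $\sqrt\lambda\,\ell\le\ell-ci\ell^{1/3}$.

Cut the path at the two extreme points and apply Lemma~\ref{lem:boxup} to the three pieces. The length of the path is at most
\[
2\ell-c\bigl(i+(i'-i)^2\bigr)\ell^{1/3}+O_*(\ell^{1/3}).
\]
The error depends only on $i$, $i'$ and the indices $i_1,i_2\in[i,i']$ of the boxes containing the endpoints. Apply \eqref{eq:union} over the quadruples $(i,i',i_1,i_2)$, with weights $\frac c2(1+i+(i'-i)^2)$. This uses half of the negative term. The other half is at least $\frac c2i'\ell^{1/3}\ge\frac c2(z-1)\ell^{1/3}$. Again take the least admissible $\xi^+\ge0$.
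\end{proof}

The two lemmas and \eqref{eq:sandwich} show that, for fixed $K$ and $n^{3/4}\le v-u\le Kn^{3/4}$,
\begin{equation}\label{eq:short}
P(u,v)=2(v-u)+O_*(n^{1/4}),\qquad F(u,v)=2(v-u)+O_*(n^{1/4}),
\end{equation}
with constants depending on $K$.

\section{Pinning the endpoints}\label{sec:pin}

The following estimate replaces the confinement to a strip. It is essential that its constants do not depend on the number of blocks.

\begin{proposition}\label{prop:pin}
Uniformly over $u_0\le u<v\le u_1$ with $v-u\ge n^{3/4}$,
\[
F(u,v)-P(u,v)=O_*(n^{1/4}).
\]
\end{proposition}

\begin{proof}
Cut $[u,v]$ into $j$ blocks of equal duration $\ell$. Let $Z_i=\xi_i^-+\xi_i^+$ be the sum of the variables of Lemmas~\ref{lem:low} and~\ref{lem:up} for block $i$, and define
\[
Z^*=\max_{1\le d\le j}\ \max\Bigl(\frac1d\sum_{i\le d}Z_i,\ \frac1d\sum_{i>j-d}Z_i\Bigr),\qquad H=\frac{2Z^*}{c_1}.
\]
The $Z_i$ are independent and $O_*(1)$. By Rosenthal's inequality, each average of $d$ terms is within $O_*(d^{-1/2})$ of its mean. Summing $r$-th moments over $d$, for $r>2$, gives $Z^*=O_*(1)$.

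The event $H>n^{1/8}$ has probability smaller than any power of $1/n$, and $F(u,v)$ is at most the total number of points, which is $O_*(n^2)$. This event is therefore negligible, and we assume $H\le n^{1/8}$.

Take an optimal path for $F(u,v)$, and let $z_iw$ be its height at the right end of block $i$. Suppose first that $z_i\le H$ for some $1\le i<j$. Let $d$ be the first such index and $d'$ the last. We replace the path in blocks $1,\dots,d$ by the paths of Lemma~\ref{lem:low}. In blocks $1,\dots,d-1$ these go from height $0$ to height $0$, and in block $d$ from height $0$ to height $z_dw$. By the two lemmas, the loss in length, divided by $\ell^{1/3}$, is at most
\[
\sum_{i\le d}Z_i-c_1\sum_{i<d}z_i+C_1H^2\le dZ^*-2(d-1)Z^*+C_1H^2\le Z^*+C_1H^2.
\]
Make the mirror-image replacement in blocks $d'+1,\dots,j$, with the same bound on the loss. The result is a path from $(u,0)$ to $(v,0)$.

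If there is no such index, replace the path in every block by one from height $0$ to height $0$. The loss, divided by $\ell^{1/3}$, is then at most $jZ^*-2(j-1)Z^*\le Z^*$.

In both cases $0\le F(u,v)-P(u,v)\le2(Z^*+C_1H^2)\ell^{1/3}$.
\end{proof}

From now on we write $P=P(u_0,u_1)$.

\begin{lemma}\label{lem:glue}
Let $u_0=v_0<\dots<v_j=u_1$ be a partition with gaps at least $n^{3/4}$, and let $\cE=P-\sum_iP(v_{i-1},v_i)$. Then
\[
0\le\E\cE\le Cjn^{1/4},\qquad\var\cE\le Cjn^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:sandwich} and Proposition~\ref{prop:pin}. For the second, merge neighbouring intervals in pairs, leaving one over if necessary, and repeat until one interval remains. By \eqref{eq:sandwich} and Proposition~\ref{prop:pin}, each merger raises the sum of the pinned lengths by $O_*(n^{1/4})$. The increases in one round depend on disjoint time intervals, so they are independent. A round that starts with $d$ intervals therefore contributes a term with standard deviation at most $C\sqrt d\,n^{1/4}$. The next round starts with $\lceil d/2\rceil$ intervals. The sum of these standard deviations is at most $C\sqrt j\,n^{1/4}$.
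\end{proof}

\section{Lower bounds for the deficit and the variance}\label{sec:lower}

We first plant a long path in a block, as in \cite{DJP}.

\begin{lemma}\label{lem:plant}
For every $A>0$ there is $c(A)>0$ such that, for large $n$, every block satisfies
\[
\pr\bigl(P(u,u+\ell)\ge2\ell+A\ell^{1/3}\bigr)\ge c(A).
\]
\end{lemma}

\begin{proof}
Take $u=0$. Below height $4w$ we have a homogeneous subprocess of intensity $\lambda=e^{-4C_0w/n}$, and $2\sqrt\lambda\,\ell\ge2\ell-C\ell^{1/3}$. By Lemma~\ref{lem:boxlow}, with probability at least $\frac14$ there are paths from $(0,0)$ to $(\ell/3,w)$ and from $(2\ell/3,w)$ to $(\ell,0)$, each of length at least $2\sqrt\lambda\,\ell/3-C\ell^{1/3}$.

Cut the segment from $(\ell/3,w)$ to $(2\ell/3,w)$ into $j$ pieces of duration $\ell'=\ell/(3j)$, where $j$ is a large constant. By Lemma~\ref{lem:known}(a), there is an absolute constant $c'>0$ such that, for large $n$, the longest path across a piece has length at least $2\sqrt\lambda\,\ell'+(\ell')^{1/3}$ with probability at least $c'$. If $j$ is large enough, Lemma~\ref{lem:known}(b) shows that with probability at least $c'/2$ there is such a path with heights in $[0,2w]$.

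These events concern disjoint time intervals. With probability at least $\frac14(c'/2)^j$ they all occur, and then
\[
P(0,\ell)\ge2\ell+\bigl((j^2/3)^{1/3}-C\bigr)\ell^{1/3}.
\]
Choose $j$ large in terms of $A$.
\end{proof}

\begin{proposition}\label{prop:lower}
For large $n$, we have $2(u_1-u_0)-\E P\ge cn^{1/2}$ and $\var P\ge cn^{3/4}$.
\end{proposition}

\begin{proof}
Let $Kn^{3/4}\le v-u\le2Kn^{3/4}$. The intensity is at most $1$ and the Tracy--Widom law has negative mean, so $\E P(u,v)\le2(v-u)-c(v-u)^{1/3}$. If $K$ is a large enough constant, Proposition~\ref{prop:pin} gives
\[
\E F(u,v)\le2(v-u)-n^{1/4}.
\]
Cut $[u_0,u_1]$ into at least $cn^{1/4}$ such intervals and use \eqref{eq:sandwich}. This proves the first bound.

For the second, cut $[u_0,u_1]$ into blocks, and let $\mathcal F_i$ be generated by the points in block $i$. By independence, the variables $\E[P\mid\mathcal F_i]-\E P$ are the projections of $P$ on mutually orthogonal subspaces of mean-zero variables. Hence
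\[
\var P\ge\sum_i\var\E[P\mid\mathcal F_i].
\]
Let $[u,v]$ be the time interval of a block $i$ other than the first or last. Put $\ell=v-u$ and $e=\E P(u_0,u)+\E P(v,u_1)$. By \eqref{eq:sandwich}, \eqref{eq:short} and Proposition~\ref{prop:pin},
\[
\E[P\mid\mathcal F_i]\ge e+P(u,v),\qquad\E P\le e+2\ell+C\ell^{1/3}.
\]
By Lemma~\ref{lem:plant} with $A=C+1$, the variable $\E[P\mid\mathcal F_i]$ exceeds its mean by $\ell^{1/3}$ with probability bounded below. Each of the at least $cn^{1/4}$ such blocks thus contributes at least $cn^{1/2}$.
\end{proof}

\section{The limit law in a block}\label{sec:limit}

The next proposition concerns the homogeneous process of unit intensity.

\begin{proposition}\label{prop:limit}
Let $g_T:[0,1]\to\mathbb R$ be $G$-Lipschitz functions that vanish at $0$ and $1$ and converge uniformly to $g$ as $T\to\infty$ along a sequence. Let $2T+T^{1/3}V_T$ be the maximal length of a path from $(0,0)$ to $(T,0)$ that stays weakly above the curve $h=T^{2/3}g_T(t/T)$. Then $V_T$ converges in distribution, and the limit depends only on $g$.
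\end{proposition}

\begin{proof}
Measure time in units of $T$ and height in units of $T^{2/3}$. Define the \emph{weight} of a path as $T^{-1/3}$ times the difference between its length and twice its unscaled duration. All statements below are for large $T$, after the other parameters have been fixed.

\emph{Step 1: the ends.} Let $0<\delta\le\frac12$ and $0\le\beta\le\delta^{2/3}$. There is a path from $(0,0)$ to $(\delta,G\delta+\beta)$ that stays weakly above the line $h=Gt$, and hence above $g_T$, and has weight at least $-O_*(\delta^{1/3})$. Indeed, after a boost that makes this line horizontal, Lemma~\ref{lem:boxlow} gives a path of length at least $2\tau-O_*((\delta T)^{1/3})$, where $\tau$ is the value of $\tau(\cdot,\cdot)$ at the two endpoints. By \eqref{eq:tau}, $\tau\ge\delta T-C(\delta T)^{1/3}$. The mirror image holds at time $1$. Taking $\delta=\frac12$ and $\beta=0$ gives $V_T\ge-O_*(1)$.

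\emph{Step 2: a relaxed problem.} Fix $\eta>0$. Let $\delta$ be small, in a sense specified in Step 4, and put $\eps=\delta^{2/3}/8$. Given $H\ge G+1$ and an integer $j$, let $W_T$ be the maximal weight of a path from $(0,0)$ to $(1,0)$ whose height at time $i/j$ lies in $[g(i/j)-\eps,H]$ for each $0<i<j$. This is the maximum, over a compact set, of a sum of $j$ independent functions of the kind in Lemma~\ref{lem:known}(c). Hence $W_T\Rightarrow W$ as $T\to\infty$ through the reals, for some $W$ whose law depends only on $g,\eps,H,j$.

By Lemma~\ref{lem:boxup}, every path from $(0,0)$ to $(1,0)$ that reaches height $H$ has weight at most $-cH^2+O_*(1)$. In view of Step 1, we can choose $H$, independently of $j$, so that
\begin{equation}\label{eq:relax}
\pr(V_T\le W_T)\ge1-\eta.
\end{equation}

\emph{Step 3: the relaxed optimizer nearly respects the wall.} Apply Lemma~\ref{lem:boxup} with $\ell=T/j$, in each of the $j$ time intervals, to all pairs of boxes that meet the heights $[-H-1,H+1]$. There are $O(j^{7/3})$ error terms, each $O_*(j^{-1/3})$ in units of weight. Their largest absolute value $\Theta$ satisfies $\E\Theta\le Cj^{-1/4}$.

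Suppose that a path admissible for $W_T$ moves a vertical distance $\eps/2$ away from its height at some time $i/j$ before time $(i+1)/j$. Cut it at the first moment this happens, and at all multiples of $1/j$. For large $j$, its weight is then at most
\[
(j+1)\Theta-c\eps^2j,
\]
which tends to $-\infty$ in probability as $j\to\infty$. On the other hand, \eqref{eq:relax} applied with $g_T=g$, together with Step 1, bounds $W_T$ from below. We can therefore choose $j\ge2G/\eps$ so that, with probability at least $1-2\eta$, an optimizer for $W_T$ stays above $g-2\eps$.

\emph{Step 4: the reverse inequality.} Put $\sigma=1-2\delta$ and $z=G\delta+\delta^{2/3}$. Place a translated copy of the problem $W_{\sigma T}$ between the points $(\delta,z)$ and $(1-\delta,z)$. With probability at least $1-2\eta$, its optimizer stays above
\[
z+\sigma^{2/3}\Bigl(g\Bigl(\frac{t-\delta}\sigma\Bigr)-2\eps\Bigr)\ \ge\ g(t)+z-2G\delta-2\eps\ \ge\ g(t)+\tfrac12\delta^{2/3},
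\]
provided $G\delta\le\delta^{2/3}/4$. It then stays above $g_T$. Attach the two end paths of Step 1. If $\delta$ is small, each of them has weight at least $-\eta$ with probability at least $1-\eta$.

The unrestricted length gives $W_{\sigma T}\le O_*(1)$, with constants independent of $\eps,H,j$. For small $\delta$ we therefore also have $\sigma^{1/3}W_{\sigma T}\ge W_{\sigma T}-\eta$ with probability at least $1-\eta$. Altogether,
\[
\pr(V_T\ge W_{\sigma T}-3\eta)\ge1-5\eta.
\]
With \eqref{eq:relax}, this shows that the L\'evy distance between the laws of $V_T$ and $W$ is at most $6\eta$ for large $T$. Since $\eta$ is arbitrary, the laws of $V_T$ form a Cauchy sequence. Interlacing two sequences with the same $g$ shows that they have the same limit.
\end{proof}

We return to the wall.

\begin{lemma}\label{lem:WK}
For every $K>0$ there is a random variable $\cW_K$, whose law does not depend on $D$, with the following property. Suppose $K\ge\max\kappa^{3/4}$. Let $u=u(n)$, $R=1/\theta'(u)$ and $v=u+KR^{3/4}$, with $[u,v]\subset[u_0,u_1]$. Then
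\[
R^{-1/4}\bigl(P(u,v)-2(v-u)\bigr)\Rightarrow\cW_K.
\]
All moments converge, uniformly in $u$.
\end{lemma}

\begin{proof}
Work in the original coordinates, where the process is homogeneous. Along the wall, parametrized by $s$, we have $dt=\cosh\theta\,ds$ and $dh=-\sinh\theta\,ds$. A boost adds a constant to $\theta$. Choose the boost that makes the chord between the wall points $u$ and $v$ horizontal, so that $\int_u^v\sinh\theta\,ds=0$. Since $\kappa$ is uniformly continuous, $\theta'=(1+o(1))/R$ on $[u,v]$. Consequently
\[
\theta(s)=\frac{s-(u+v)/2}R+o(R^{-1/4})
\]
uniformly on $[u,v]$. The chord has duration
\[
T=\int_u^v\cosh\theta\,ds=v-u+\Bigl(\frac{K^3}{24}+o(1)\Bigr)R^{1/4}.
\]
In the units of Proposition~\ref{prop:limit}, the wall is uniformly Lipschitz and converges to $g(t)=\frac12K^{4/3}t(1-t)$. If $V$ is the limit for this $g$, the convergence holds with $\cW_K=K^{1/3}V+K^3/12$. Moments converge by \eqref{eq:short}. The convergence is uniform because the sequence $u(n)$ was arbitrary.
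\end{proof}

\section{Proof of Theorem~\ref{thm:wall}}\label{sec:wall}

We first treat $P$. Fix a large $K$. Starting from $v_0=u_0$, put $R_i=1/\theta'(v_{i-1})$ and $v_i=v_{i-1}+KR_i^{3/4}$. Continue as long as possible, and add the remainder of $[u_0,u_1]$ to the last interval. The number of intervals is at most $Cn^{1/4}/K$, with $C$ independent of $K$. By \eqref{eq:short}, the last interval contributes twice its duration plus $O_*(n^{1/4})$, and this error is negligible below. Riemann sums give
\[
\sum_iR_i^{1/4}\sim\frac{I_{1/2}\,n^{1/2}}K,\qquad\sum_iR_i^{1/2}\sim\frac{I_{1/4}\,n^{3/4}}K.
\]
The variables $P(v_{i-1},v_i)$ are independent. Lemmas~\ref{lem:glue} and~\ref{lem:WK} therefore yield
\begin{align*}
\limsup_{n\to\infty}\Bigl|\frac{2(u_1-u_0)-\E P}{I_{1/2}\,n^{1/2}}+\frac{\E\cW_K}K\Bigr|&\le\frac CK,\\
\limsup_{n\to\infty}\Bigl|\Bigl(\frac{\var P}{I_{1/4}\,n^{3/4}}\Bigr)^{1/2}-\Bigl(\frac{\var\cW_K}K\Bigr)^{1/2}\Bigr|&\le\frac C{\sqrt K}.
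\end{align*}
In each line, one term depends only on $n$ and the other only on $K$. It follows that the finite limits
\begin{equation}\label{eq:const}
\sm=-\lim_{K\to\infty}\frac{\E\cW_K}K,\qquad\sv=\lim_{K\to\infty}\frac{\var\cW_K}K
\end{equation}
exist, and that
\[
2(u_1-u_0)-\E P=(\sm+o(1))I_{1/2}\,n^{1/2},\qquad\var P=(\sv+o(1))I_{1/4}\,n^{3/4}.
\]
The limits do not depend on $D$, and they are positive by Proposition~\ref{prop:lower}.

For fixed $K$, the fourth moment bound in \eqref{eq:short} and Lyapunov's theorem give
\[
n^{-3/8}\sum_i\bigl(P(v_{i-1},v_i)-\E P(v_{i-1},v_i)\bigr)\Rightarrow N\bigl(0,\,I_{1/4}\var\cW_K/K\bigr).
\]
By Lemma~\ref{lem:glue}, the left side is within $C/\sqrt K$ of $n^{-3/8}(P-\E P)$ in $L^2$. Letting $K\to\infty$, we obtain $n^{-3/8}(P-\E P)\Rightarrow N(0,\sv I_{1/4})$.

It remains to add the straight parts of the string, if there are any. We use the straightened coordinates. In the squares $[0,u_0]^2$ and $[u_1,S]^2$, the intensity above the diagonal equals $1$. Lemma~\ref{lem:boxlow} thus gives
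\[
L_n\ge2u_0+P+2(S-u_1)-O_*(n^{1/3}).
\]
For the upper bound, cut an optimal path at times $u_0$ and $u_1$. The intensity never exceeds $1$, so \eqref{eq:line} and its mirror image give
\[
L_n\le2u_0+F(u_0,u_1)+2(S-u_1)+O_*(n^{1/3}).
\]
By Proposition~\ref{prop:pin}, we conclude that
\[
L_n-2Jn=P-2(u_1-u_0)+O_*(n^{1/3}).
\]
Since $\frac13<\frac38$, all three assertions pass from $P$ to $L_n$.\qed

\section{Proof of Theorem~\ref{thm:board}}\label{sec:board}

In this section we use the coordinates $(x,y)$ and put $n=\sqrt M$. Take a Poisson process $\Pi$ of unit intensity on $(0,\infty)\times(-\infty,0)$. Let $Q(x,y)$ be the number of its points in $(0,x)\times(y,0)$, and call a point of $\Pi$ a \emph{record} if $Q<M$ there. List the records with $x>n$ from left to right. Let $z_i$ be the $y$-coordinate of the $i$th one and $Q_i$ its value of $Q$. Define $r_i=M-Q_i$.

That a Lorentzian approximation of boarding leads to a flat domain with a curved side is due to \cite{B5a,B5b}. The following exact version lets us keep track of fluctuations.

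\begin{lemma}\label{lem:records}
The $r_i$ are independent and uniform on $\{1,\dots,M\}$. With these rows, $\cT_M$ equals the length of the longest increasing subsequence of $z_1,\dots,z_N$.
\end{lemma}

\begin{proof}
Restrict $\Pi$ to $y>-B$. Read from left to right, its $y$-coordinates form an i.i.d.\ sequence, independent of the $x$-coordinates. By R\'enyi's theorem on relative ranks \cite{Renyi}, the number of earlier terms exceeding the $l$th term is uniform on $\{0,\dots,l-1\}$, independently for different $l$. Condition on the event that the restricted process has at least $M$ points with $x\le n$. Then all records with $x>n$ belong to it, and their values of $Q$ are independent and uniform on $\{0,\dots,M-1\}$. The probability of this event tends to $1$ as $B\to\infty$, which proves the first claim.

For $j<i$, let $\nu(j,i)=\#\{l:j\le l<i,\ z_l\ge z_j\}$. We claim that
\begin{equation}\label{eq:block}
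z_i>z_j\iff r_i>r_j-\nu(j,i).
\end{equation}
Let $m$ be the number of points of $\Pi$ to the left of record $i$ with $y\ge z_j$. Then $z_i>z_j$ if and only if $Q_i<m$. The number $m'=Q_j+\nu(j,i)$ counts the same points, except for the non-records between records $j$ and $i$. If there is such a non-record, the first one has at least $M$ points above it and to its left, and all of these are counted by $m'$. So either $m=m'$ or $m\ge m'\ge M$. Since $Q_i<M$, the conditions $Q_i<m$ and $Q_i<m'$ are equivalent. This proves \eqref{eq:block}.

We now show that the passengers who sit down in a round are exactly the left-to-right minima of $z$ among those standing. We use induction on the round and, within a round, on the position in the queue. By the hypothesis for earlier rounds, if $j$ is standing, then so is every $l>j$ with $z_l>z_j$.

The first standing passenger sits down. Consider a later standing passenger $i$, and let $j$ be the last left-to-right minimum before $i$ among those standing. By induction $j$ reaches row $r_j$, while the standing passengers between $j$ and $i$ do not reach their rows. These passengers therefore fill the positions directly behind $j$. They are precisely the $l\in(j,i)$ with $z_l>z_j$. Hence $i$ moves to $\min(r_i,\,r_j-\nu(j,i))$. By \eqref{eq:block}, $i$ sits down if and only if $z_i<z_j$, that is, if and only if $i$ is a left-to-right minimum.

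By induction on $d$, the terms removed in round $d$ are those at which the longest increasing subsequence ending there has length $d$. The second claim follows.
\end{proof}

For $\mu,\rho>0$, let $\Lambda(\mu,\rho)$ be the largest number of points of $\Pi$ on an increasing path in the region
\[
\{n\le x\le ne^\rho,\ -\mu/x\le y<0\},
\]
whose area is $\mu\rho$. Write $\Lambda=\Lambda(M,k)$.

\begin{lemma}\label{lem:compare}
We have $\E|\cT_M-\Lambda|\le C\ln M$ and $\|\cT_M-\Lambda\|_2\le C(n\ln n)^{1/3}$.
\end{lemma}

\begin{proof}
Let $\eps=M^{-1/2}\ln M$ and $\Lambda^\pm=\Lambda\bigl(M(1\pm\eps),k(1\pm3\eps)\bigr)$. Clearly $\Lambda^-\le\Lambda\le\Lambda^+$.

The variable $Q(x,y)$ is Poisson with mean $x|y|$, and it is monotone in $x$ and $|y|$. Apply Poisson tail bounds along a geometric grid of $x$-values with ratio $1+\eps/4$. Outside an event of probability $Ce^{-c(\ln M)^2}$, the following holds in the range $n\le x\le ne^{2k}$: every point of $\Pi$ with $x|y|\le M(1-\eps)$ is a record, and every record has $x|y|\le M(1+\eps)$. Counting the points in these two regions, we see that outside another such event the $N$th record has its $x$-coordinate between $ne^{k(1-3\eps)}$ and $ne^{k(1+3\eps)}$. By Lemma~\ref{lem:records}, we then have $\Lambda^-\le\cT_M\le\Lambda^+$. Since $\cT_M\le N$, the exceptional events are negligible, and it suffices to bound $\Lambda^+-\Lambda^-$.

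Substitute $x=ne^\alpha$ and $y=-(\mu/n)e^{-\beta}$. This preserves the order, and turns the process defining $\Lambda(\mu,\rho)$ into one of intensity $\mu e^{\alpha-\beta}$ on $\{0\le\alpha\le\rho,\ \beta\ge\alpha\}$. Let $\mu'\ge\mu$ and $\rho'\ge\rho$. Multiplying both coordinates by $\rho/\rho'$ maps the process for $(\mu',\rho')$ to a process on the region for $\rho$, with intensity at most $\mu'(\rho'/\rho)^2e^{\alpha-\beta}$. Retaining each point of a process with probability $p$ keeps at least a fraction $p$ of the expected maximal length. Therefore
\[
\E\Lambda(\mu',\rho')\le\frac{\mu'}\mu\Bigl(\frac{\rho'}\rho\Bigr)^2\E\Lambda(\mu,\rho).
\]
Since $\E\Lambda^-\le Cn$, this gives $\E(\Lambda^+-\Lambda^-)\le C\eps n=C\ln M$.

For the second bound we need a crude fourth moment estimate. Let $\Lambda'$ be either of $\Lambda^\pm$, let $m=\E\Lambda'$, and put $Y=\Lambda'-m$. The Poincar\'e inequality for Poisson processes \cite{LP}, combined with the Mecke formula, states that
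\[
\var f\le\E\sum_{p\in\Pi}\bigl(f(\Pi)-f(\Pi\setminus\{p\})\bigr)^2.
\]
There are at most $\Lambda'$ points whose removal changes $\Lambda'$, and each changes it by one. Taking $f=Y$ and then $f=Y^2$, we get
\[
\E Y^2\le m,\qquad\E Y^4\le m^2+\E\bigl[(m+|Y|)(2|Y|+1)^2\bigr].
\]
These imply $\E Y^4\le C(1+m)^2$, so $\|\Lambda^+-\Lambda^-\|_4\le Cn^{1/2}$. The claim follows from the inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
The variable $\Lambda$ is $L_n$ for the domain
\[
D=\{1\le x\le e^k,\ -1/x\le y\le0\}.
\]

Suppose $k>\ln2$. The tangent to $\psi(x)=-1/x$ at $b=e^k/2>1$ passes through $(e^k,0)$. Let $\phi$ equal $\psi$ on $[1,b]$ and follow this tangent on $[b,e^k]$. The hypotheses of Theorem~\ref{thm:wall} hold with $a=x_0=1$. On the wall, $ds=dx/x$ and $\kappa=1$. Hence
\[
I_{1/2}=I_{1/4}=k-\ln2,\qquad J=k+1-\ln2.
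\]
The error in Lemma~\ref{lem:compare} is $o(n^{3/8})$ in $L^2$, and $n=\sqrt M$. The three assertions follow from Theorem~\ref{thm:wall}.

Suppose $k\le\ln2$. Let $p=(n,-n)$ and $q=(ne^k,0)$, so that $\tau(p,q)=\tau$. Clearly $\Lambda\le L(p,q)$. The chord $pq$ has slope $1/(e^k-1)\ge1$, while the hyperbola has slope $1$ at $p$. So the chord lies strictly above the hyperbola, except at $p$.

Fix a small $\delta>0$ and let $p'=p+\delta(q-p)$. After a boost, Lemma~\ref{lem:boxlow} gives a path from $p$ to $p'$ that stays weakly above the chord and has length at least $2\delta\tau-O_*((\delta\tau)^{1/3})$. The segment $p'q$ is at distance at least $c(\delta)n$ from the hyperbola. By Lemma~\ref{lem:known}(b), with probability tending to one, some longest path from $p'$ to $q$ lies in $nD$. On that event
\[
L(p',q)+2\delta\tau-O_*\bigl((\delta\tau)^{1/3}\bigr)\le\Lambda\le L(p,q).
\]
Apply Lemma~\ref{lem:known}(a) to both sides and let $\delta\to0$. This shows that $(\Lambda-2\tau)/\tau^{1/3}$ has the Tracy--Widom limit. The first bound of Lemma~\ref{lem:compare} transfers the limit to $\cT_M$.
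\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Can the constants $\sm$ and $\sv$ in \eqref{eq:const} be computed? Can the expectation be expanded up to an error $o(n^{3/8})$, so that the central limit theorem has an explicit centering?
\item Does Theorem~\ref{thm:board} hold when every row is assigned to the same number of passengers, as in \cite{FH,BKM}? We expect so, but Lemma~\ref{lem:records} relies on the independence of the rows.
\item The Gaussian and Tracy--Widom variances are comparable when $k-\ln2$ is of order $M^{-1/24}$. Is the limit in this window the sum of two independent variables, one of each type?
\item Sections~\ref{sec:blocks}--\ref{sec:lower} use only the bounds \eqref{eq:int}. Can Theorem~\ref{thm:wall} be extended to smooth non-constant densities, including the parts of the maximizing curve away from the wall? This would be a first step towards boarding policies other than the uniform one.
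\end{enumerate}

\end{document}
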